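\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{A gain threshold for the late-time tail of general rapidly rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a scalar field outside an extreme or nearly extreme rotating black hole, in any dimension and without assuming that the wave equation separates. The near-horizon throat and the surroundings of the hole act as the two mirrors of a cavity, with a round-trip gain $g$. For $g<1$, and a mode-stable hole, we prove that the field at the superradiant frequency, averaged over a window much shorter than $t$, is given by an explicit multiple-reflection series, uniformly in the surface gravity $\kappa$. At extremality the series is $1/t$ times a quasi-periodic function of $\ln t$. For $g>1$ and incommensurate near-horizon exponents, we prove that the extreme hole instead has infinitely many growing modes, and that a number at least proportional to $\ln(1/\kappa)$ remain for small $\kappa$. For the Kerr black hole we find $g$ in closed form. It is less than one, so the $1/t$ tail survives small non-separable deformations.
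\end{abstract}

\maketitle

{\em Some background}. --- In 1999 Andersson and Glampedakis \cite{AG} argued that the long-lived quasinormal modes of a nearly extreme Kerr black hole add up to a signal that decays as $1/t$ and oscillates at the frequency $\omega_c=m\Omega_H$, where $\Omega_H$ is the angular velocity of the horizon. They supported this with numerical evolutions, and attributed it to a ``superradiance resonance cavity'' near the horizon.

Much has been learned since. Matched asymptotic expansions show that the power law is a transient for $a<M$, and gives way to exponential decay at times of order $1/\kappa$ \cite{yang}. For $a=M$ it comes from a branch point at $\omega_c$, and requires an angular mode with a complex near-horizon exponent \cite{casals}. Gajic has proved the tail for extreme Kerr with $|m|\ge2$, subject to a global integrability assumption \cite{gajic1}, and has obtained an unconditional analogue for charged fields on nearly extreme Reissner-Nordstr\"om holes \cite{gajic2}. These results rely on the separability of a particular metric.

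The work closest to ours is that of Gralla and Zimmerman \cite{GZ}. They argued by formal matching that the $1/t$ law should be common to a wide class of extreme holes, including non-separable ones, under conditions on the boundary data supplied by the far region. It is also known from separable examples that the same complex exponents cause instabilities when the throat is closed by a reflecting boundary \cite{closed}.

In this paper we prove the $1/t$ law for general extreme and nearly extreme holes, with all the coefficients, and we locate the point where it gives way to instability. To our knowledge neither has been done before without separability, when the surroundings couple the angular modes to one another.

{\em Black holes that do not separate}. --- Consider a family of black holes labelled by $\kappa\ge0$, with
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i-\Omega X^idt)(dx^j-\Omega X^jdt).
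\end{equation}
Here $X=\partial_\varphi$, and $N$, $h$, $\Omega$ are smooth outside the horizon and independent of $t$ and $\varphi$. With several commuting rotations, $m\Omega$ below stands for $\sum m_I\Omega^I$. No field equations are imposed. The field $\Phi\propto e^{im\varphi}$ obeys $\Box\Phi=\mu^2\Phi$, where $\mu^2\ge0$ is a smooth invariant function of compact support. It may model a shell of plasma, or it may vanish.

Put $\Phi=e^{-i\omega_ct}\psi$, $U=\omega_c-m\Omega$ and $dV=d{\rm vol}_h/N$. At frequency $\omega_c+\eps$ the wave operator is the form
\begin{equation}
Q_\eps(u,v)=\!\int\!\big[N^2(\nabla u\cdot\nabla\bar v+\mu^2u\bar v)-(\eps+U)^2u\bar v\big]dV .
\end{equation}
We take smooth data of compact support, independent of $\kappa$. The transform $\hat\psi=\int_0^\infty e^{i\eps t}\psi\,dt$ then solves
\begin{equation}
Q_\eps\hat\psi=f-i\eps\,\psi|_{t=0},\qquad f=(\partial_t\psi-2iU\psi)|_{t=0}.
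\end{equation}
A {\em growing mode} is a nonzero solution of $Q_\eps u=0$ with $\im\eps>0$ and finite energy $\int(N^2|\nabla u|^2+|u|^2)dV$. We write
\begin{equation}
\nu=|\eps|+\kappa,\qquad \tau=\nu/\im\eps .
\end{equation}

The spatial slice is connected. Inside a surface $\Sigma$, which encloses the data, it consists of a compact core and a throat $\{z\ge1\}\times Y$, with $Y$ compact and the horizon at $z=\infty$. We set $z=1$ in the core and define
\begin{equation}
s=\frac{\kappa}{\sinh\kappa z},\qquad p=\kappa(\coth\kappa z-1).
\end{equation}
Thus $0<p\le s\le1/z$ and $1/z-p\le\kappa$, and both functions equal $1/z$ when $\kappa=0$. We make three assumptions, with some exponent $0<\gamma\le1$.

(A) In the throat, up to relative errors $O((\kappa+1/z)^\gamma)$,
\begin{equation}
N^2\simeq\Lambda s^2,\qquad h\simeq\Lambda s^2dz^2+\hat h,\qquad U\simeq qp .
\label{nh}
\end{equation}
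Here $\Lambda>0$ is a function and $\hat h$ a metric on $Y$, and $q$ is a real constant. This says that the usual near-horizon geometry \cite{nhg} is approached at some power-law rate.

(B) Where $\kappa z\le1$, the quantities $N^2$ and $h$ differ from their values at $\kappa=0$ by relative amounts $O((\kappa z)^\gamma)$, and $zU$ by an absolute amount of that order.

(C) The exterior is either {\em closed} or {\em open}. Closed means that $\Sigma$ is a perfect mirror (Dirichlet or Neumann) of any shape. Open means that $\omega_c>0$, that the space beyond $\Sigma$ is asymptotically flat, uniformly and continuously in $\kappa$, and that limiting absorption holds there. By the last condition we mean the following. For small $\nu$ the outgoing Dirichlet problem beyond $\Sigma$ is uniquely solvable, so that this region can be replaced by a boundary term $B_\eps(u,v)$ in $Q_\eps$. This term equals $B_0+O(\nu^\gamma)$ on $H^{1/2}(\Sigma)$, and $\re B_0(u,u)\ge-C\|u\|^2_{L^2(\Sigma)}$. The flux to infinity, $-\im B_0(u,u)$, is positive unless $u$ vanishes on $\Sigma$. These properties are standard consequences of complex scaling and Rellich's theorem when the metric is analytic in $1/r$ at large $r$ and smooth in $\kappa$ \cite{scaling}.

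{\em An analytic result}. --- In the geometry (\ref{nh}) we have $dV=dz\,dy$, with $dy$ the measure of $\hat h$. Let $Y_j\propto e^{im\varphi}$ be the orthonormal eigenfunctions of the form $\int\Lambda|\nabla u|^2dy$, with eigenvalues $0\le\lambda_1\le\lambda_2\le\dots$. Each component then obeys
\begin{equation}
-u''+\big[\lambda_js^2-(\eps+qp)^2\big]u=0 .
\label{throat}
\end{equation}
Put $\delta_j^2=q^2-\lambda_j-1/4$, and assume that none of these numbers is zero. A finite number $n$ of them are positive. For these {\em open channels} we take $\delta_j>0$. For $\nu z\ll1$ they support the waves
\begin{equation}
e_j^\pm=\delta_j^{-1/2}z^{1/2\pm i\delta_j}Y_j ,
\end{equation}
which carry unit flux down ($+$) and up ($-$) the throat. The other channels are evanescent, with $\beta_j^2=-\delta_j^2>0$. We write $W=a\cdot e^++b\cdot e^-$ for a general combination of the waves, with $a,b\in\mathbb C^n$.

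The first mirror is the throat itself. With $\xi=e^{-2\kappa z}$ and $l=1/2+i\delta_j$, the solution of (\ref{throat}) that decays at the horizon for $\im\eps>0$ is
\[
\xi^{-i\eps/2\kappa}(1-\xi)^l\,{}_2F_1\Big(l-iq,\,l+iq-\frac{i\eps}{\kappa};\,1-\frac{i\eps}{\kappa};\,\xi\Big).
\]
For $\kappa=0$ it is the Whittaker function $W_{iq,i\delta_j}(-2i\eps z)$. As in the classic Kerr calculation \cite{TP}, the connection formulas give $b=Sa$, where $S$ is diagonal with entries
\begin{align}
S_j&=c_j(2\kappa)^{-2i\delta_j}\frac{\Gamma(\frac12-i\delta_j+iq-i\eps/\kappa)}{\Gamma(\frac12+i\delta_j+iq-i\eps/\kappa)},\label{S}\\
c_j&=\frac{\Gamma(2i\delta_j)\,\Gamma(\frac12-i\delta_j-iq)}{\Gamma(-2i\delta_j)\,\Gamma(\frac12+i\delta_j-iq)} .
\end{align}
For $\kappa=0$ this becomes $S_j=c_j(-2i\eps)^{-2i\delta_j}$. For real $\eps$,
\[
|S_j|^2=\frac{\cosh\pi(q-\delta_j)}{\cosh\pi(q+\delta_j)}\,\frac{\cosh\pi(q-\eps/\kappa+\delta_j)}{\cosh\pi(q-\eps/\kappa-\delta_j)} .
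\]
The first factor is $|c_j|^2$. The supremum of $|S_j|^2$ is the superradiant amplification
\begin{equation}
G_j=e^{2\pi\delta_j}|c_j|^2=\frac{1+e^{-2\pi(q-\delta_j)}}{1+e^{-2\pi(q+\delta_j)}}>1 .
\end{equation}
By Stirling's formula $S_j$ is bounded in the upper half-plane, so $|S_j|^2\le G_j$ there as well. In a thin enough sector below the real axis the arguments of the $\Gamma$-functions avoid the poles, and $|d\ln S_j/d\eps|\le C/\nu$. Hence, uniformly in $\kappa$ and for small $\theta>0$,
\begin{equation}
|S_j|\le e^{C\theta}\sqrt{G_j}\quad\mbox{for}\quad\im\eps\ge-\theta|\re\eps| .
\label{Sbound}
\end{equation}

The second mirror is everything outside the throat, evaluated at $\kappa=\eps=0$. We show in Lemma~1 that for a given source $f$ and a given up-going amplitude $b$ there is exactly one solution that approaches some $W$ down the throat. It has the form
\begin{equation}
u=u_f+\sum_jb_jE_j,\qquad a=\rho\,b+\alpha(f).
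\end{equation}
The $n\times n$ matrix $\rho$ is in general not diagonal. For an open exterior $\|\rho\|<1$. For a closed exterior $\rho$ is unitary; in this case we assume that there is no bound state, i.e.\ no nonzero solution with $f=0$ and $a=b=0$.

The two relations suggest that $b=S(1-\rho S)^{-1}\alpha$. We therefore define the {\em gain}
\begin{equation}
g=\max_{|d_j|^2=G_j}\ \mbox{spectral radius of }\rho\,{\rm diag}(d_j),
\end{equation}
with $g=0$ if $n=0$. This is a structured singular value in the sense of control theory \cite{doyle}. If $g<g'<1$, then $\|(\rho\,{\rm diag}\,d_j)^k\|\le Cg'^k$ for all $d_j$ in the definition. By the maximum principle the same holds for smaller $|d_j|$. By (\ref{Sbound}), with $\theta$ small, the series $\sum_k(\rho S)^k$ therefore converges geometrically and uniformly on and above the contour ${\cal C}:\im\eps=-\theta|\re\eps|$. So for $g<1$
\begin{equation}
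T(t)=\frac1{2\pi}\int_{\cal C}e^{-i\eps t}\,E\cdot S(1-\rho S)^{-1}\alpha(f)\,d\eps
\label{T}
\end{equation}
is well defined, and is $O(1/t)$ uniformly in $\kappa$.

Let $\bar\psi(t)$ denote the average of $\psi$ with a normalised Gaussian centred at $t$, of width $w=t^{1-\eta}$ (we put $\psi=0$ at negative times). Fields are measured in $H^1(K)$, for any compact region $K$ outside the horizon and inside $\Sigma$. Under the assumptions above, our results are as follows.

i) {\em Suppose that $g<1$, and that the extreme hole has no growing mode in the wedge $\im\eps\ge|\re\eps|/2$. Then there is an $\eta>0$ such that, for large $t$,
\begin{equation}
\bar\psi(t)=T(t)+O(t^{-1-\eta}),
\label{main}
\end{equation}
uniformly for all $\kappa\ge0$ with $\kappa t\le t^\eta$.}

ii) {\em For $g<1$ and $\kappa=0$,
\begin{align}
T(t)=\frac1t\sum_{k\ge1}\sum_{j_1,\dots,j_k}&E_{j_1}c_{j_1}\rho_{j_1j_2}c_{j_2}\cdots\rho_{j_{k-1}j_k}c_{j_k}\alpha_{j_k}\nonumber\\
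&\times\frac{(t/2)^{2i\delta_J}}{\Gamma(2i\delta_J)},
\label{series}
\end{align}
where $\delta_J=\delta_{j_1}+\dots+\delta_{j_k}$. The sum over $k$ converges geometrically, uniformly in $t$. It vanishes identically only if $\alpha(f)=0$, which is a condition of codimension $n$ on the data. For $\kappa>0$ the first term of $T$ is
\begin{equation}
e^{-iq\kappa t}\sum_j\frac{2^{-2i\delta_j}c_j\alpha_jE_j}{\Gamma(2i\delta_j)}\left[\frac{\kappa}{2\sinh(\kappa t/2)}\right]^{1-2i\delta_j}.
\label{sinh}
\end{equation}}

iii) {\em Suppose that $n\ge1$. Suppose also that either $g>1$ and the $\delta_j$ are rationally independent, or the exterior is closed. Then the extreme hole has infinitely many growing modes with the given $m$, accumulating at $\omega_c$. For small $\kappa>0$ the hole has at least $C^{-1}\ln(1/\kappa)$ growing modes.}

The range of times in i) includes any fixed multiple of $1/\kappa$ as $\kappa\to0$, so it covers the passage from the power law to exponential decay. Some averaging is to be expected, since we assume almost nothing about other frequencies, where matter may trap radiation. Even so, i) and ii) constrain the unaveraged field: for $\kappa=0$ and $\alpha(f)\ne0$ it cannot be $o(1/t)$, because its average would then be $o(1/t)$ too.

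{\em Control of the two mirrors}. --- The matching above was formal, and we now justify it. Inside $\Sigma$ we use the norm
\begin{equation}
\|u\|^2=\int\big[N^2|\nabla u|^2+(z^{-2}+\nu^2)|u|^2\big]dV ,
\end{equation}
and we write $\|F\|_*$ for the dual norm of a source. On $z\le1/\nu$ this is uniformly equivalent to the norm at $\nu=0$. Let $Q^0$ be the full form at $\kappa=\eps=0$. Let $Q^{\rm t}$ be the form of the geometry (\ref{nh}) on $0<z<\infty$, and $Q^{\rm c}$ its value at $\kappa=\eps=0$. For $1\le Z\le1/\nu$, assumptions (A)--(C) give
\begin{align}
|(Q_\eps-Q^0)(u,v)|&\le C(\nu Z)^\gamma\|u\|\|v\|,\label{e1}\\
|(Q_\eps-Q^{\rm t})(u,v)|&\le CZ^{-\gamma}\|u\|\|v\|,\label{e2}
\end{align}
for $u$ supported in $z\le Z$ and in $z\ge Z$, respectively. If a cutoff $\chi$ varies only on $[Z,2Z]$, then $N|\nabla\chi|\le C/z$. The commutator $[Q,\chi]u$ is then bounded by the norm of $u$ on that interval. Fix $\sigma_0$ with $0<\sigma_0<\min(\gamma,\beta_{n+1})$, and let $0<\sigma\le\sigma_0$.

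{\bf Lemma 1.} {\em Let $\chi$ vanish in the core and equal $1$ for $z\ge2$. Given $b$ and $F$, the equation $Q^0u=F$ has a unique solution $u=\chi W+\tilde u$ with $\|z^\sigma\tilde u\|<\infty$, and}
\[
|a|+\|z^\sigma\tilde u\|\le C\big(|b|+\|z^\sigma F\|_*\big).
\]

We follow the usual theory of waveguides \cite{guide}. In terms of $x=\ln z$ and $z^{-1/2}u$, the throat is a half-cylinder with its $H^1$ norm. There $Q^{\rm c}$ acts as $-\partial_x^2-\delta_j^2$, and $Q^0-Q^{\rm c}$ is of size $e^{-\gamma x}$. Since $\sigma<\gamma$, the sources $Q^0(\chi e_j^\pm)$ have finite weighted norm, so it is enough to treat $b=0$.

Conjugation by $e^{\sigma x}$ turns $Q^{\rm c}$ into the multiplier $(k+i\sigma)^2-\delta_j^2$, whose modulus is comparable to $1+k^2+\lambda_j$. A Fourier transform and a Neumann series therefore invert $Q^0$ far down the cylinder. In the remaining compact region $Q^0$ is coercive up to a compact term. Hence the map $(a,\tilde u)\mapsto F$ is Fredholm.

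The same argument applies while we deform the coefficients to those of $Q^{\rm c}$ on $z>Z$, so this does not change the index. The deformed problem reduces to one on $z<Z$, with the boundary conditions $Zu_j'=(\frac12+i\delta_j)u_j$ for $j\le n$ and $Zu_j'=(\frac12-\beta_j)u_j$ for $j>n$. That problem is coercive up to a compact term, so the index is zero.

Now let $F=0$, with $b$ arbitrary. Test the equation against $u$ cut off at $z\sim Z$, take the imaginary part and let $Z\to\infty$. This gives the flux balance
\begin{equation}
|b|^2-|a|^2=-\im B_0(u,u),
\label{flux}
\end{equation}
where the right-hand side is absent for a closed exterior. If $b=0$, then $a=0$ and no flux reaches infinity. For an open exterior $u$ and its normal derivative then vanish on $\Sigma$, and $u=0$ by unique continuation. For a closed exterior $u=0$ by assumption. This proves the lemma.

Equation (\ref{flux}) also gives the stated properties of $\rho$. By unique continuation, the $E_j$ are linearly independent on any open set. The source $Q^0(\chi e_j^+)$ produces the $j$th unit vector as its amplitude $a$, and smooth sources of compact support are dense. So $f\mapsto\alpha(f)$ is onto $\mathbb C^n$.

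{\bf Lemma 2.} {\em Let $\hat z=\min(\nu z,1)$, and let $\tilde\chi(\nu z)$ equal $1$ for $\nu z\le1/2$ and vanish for $\nu z\ge1$. Given $\im\eps>0$, $a$ and $F$, the equation $Q^{\rm t}u=F$ has a solution $u=\tilde\chi W+\tilde u$, linear in $(a,F)$, with $b=Sa+\alpha'(F)$ and}
\[
|b|+\|\hat z^{-\sigma}\tilde u\|\le C\tau^6\big(|a|+\|\hat z^{-\sigma}F\|_*\big).
\]

Rescale $z$ so that $\nu=1$; then $|\eps|\ge\im\eps=1/\tau$. In each channel
\begin{align}
\re\big[i\bar\eps\,Q^{\rm t}(u,u)\big]=\im\eps\int\!\big[&|u'|^2+|\eps|^2|u|^2\nonumber\\
&+(\lambda_js^2-q^2p^2)|u|^2\big]dz .
\label{energy}
\end{align}
For $j>n$ we have $\lambda_j-q^2\ge\beta_{n+1}^2-1/4$. Since $p\le s\le1/z$, Hardy's inequality bounds (\ref{energy}) below by $C^{-1}\tau^{-3}\|u\|^2$, uniformly in $j$. The Lax-Milgram lemma then gives a solution with $\|u\|\le C\tau^3\|F\|_*$.

To insert the weight, cut $u$ off to a small fixed interval $z\le z_0$, where $Q^{\rm t}=Q^{\rm c}+O(z_0)$. Test against the cut-off function multiplied by $\max(z,z_1)^{-2\sigma}$. The weight lowers $\beta_j^2$ by at most $\sigma^2$, so coercivity is retained. Letting $z_1\to0$ gives $\|\hat z^{-\sigma}u\|\le C(\|\hat z^{-\sigma}F\|_*+\|u\|)$. This settles the evanescent channels.

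For $j\le n$, note that either $|\eps|\ge1/2$ or $\kappa\ge1/2$. In both cases $q^2s^2\le1/(8z^2)+|\eps|^2/2$ for $z\ge z_2$, with a fixed $z_2\ge1$. So (\ref{energy}) again gives
\begin{equation}
\|u\|\le C\tau^3\|Q^{\rm t}u\|_*\quad\mbox{if $u=0$ for $z\le z_2$}.
\label{deep}
\end{equation}
On $z\le2z_2$, equation (\ref{throat}) has Frobenius solutions $u^\pm=e_j^\pm(1+O(z))$, uniformly in the parameters. The decaying solution is $u^{\rm in}=u^++S_ju^-$, with $S_j$ bounded. Applying (\ref{deep}) to a cut-off of $u^{\rm in}$ shows that its norm on $z\ge1$ is at most $C\tau^3$. This settles the case $F=0$.

For $a=0$ we use the Green's function built from $u^-$ and $u^{\rm in}$, whose Wronskian has modulus 2. The amplitude $b$ is the pairing of $F$ with $u^{\rm in}$ divided by this Wronskian. Hence $|b|\le C\tau^3\|\hat z^{-\sigma}F\|_*$. On $z\le2z_2$, the difference $u-bu^-$ is a Volterra integral of $F$ from $z=0$, with a kernel built from $u^\pm$. In the variable $x$ the weighted kernel and its derivatives are $O(e^{-\sigma(x-x')})$ for $x>x'$. So this difference has weighted norm at most $C\|\hat z^{-\sigma}F\|_*$. A last application of (\ref{deep}) bounds $u$ on $z\ge2z_2$, at the cost of another factor $\tau^3$. This proves the lemma.

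{\em Joining the mirrors}. --- We first record two facts about $Q_\eps$ on the whole slice, for $\im\eps>0$.

Let $\tilde U$ be a smooth real function that equals $0$ deep in the throat and $\omega_c$ near infinity. Test $Q_\eps u$ against $-i(\eps+\tilde U)u$. Because $U-\tilde U$ tends to zero at both ends, the real part controls the energy up to the $L^2$ norm of $u$ on a compact set. This holds uniformly for small $\kappa$, and locally uniformly in $\eps$. So $Q_\eps$ is Fredholm of index zero, and $Q_\eps^{-1}$ is holomorphic except at growing modes.

Testing against $-i\eps u$ instead gives a real part equal to
\[
\im\eps\int\big[N^2(|\nabla u|^2+\mu^2|u|^2)+(|\eps|^2-U^2)|u|^2\big]dV .
\]
So $Q_\eps^{-1}$ exists for $|\eps|\ge2\sup|U|$, and is polynomially bounded there as long as $\im\eps$ stays away from zero.

{\bf Lemma 3.} {\em Let $\eta_0=\sigma_0/16$, and consider parameters with $\im\eps>0$ for which $(1-\rho S)^{-1}$ is uniformly bounded. If $\tau^{18}\nu^{\eta_0}$ is small enough, then $Q_\eps$ is invertible, and on $K$}
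\begin{equation}
Q_\eps^{-1}f=u_f+E\cdot S(1-\rho S)^{-1}\alpha(f)+O(\tau^{18}\nu^{\eta_0}).
\label{res}
\end{equation}

Take $\sigma=\sigma_0/4$ and a source with $\|F\|_*=1$. Split it as $F_1+F_2$ by a cutoff at $z\sim\nu^{-1/2}$, with $F_1$ on the outer side. Then
\[
\|z^\sigma F_1\|_*+\|\hat z^{-\sigma}F_2\|_*\le C\nu^{-\sigma/2}.
\]
Solve the linear system $a=\rho b+\alpha(F_1)$, $b=Sa+\alpha'(F_2)$. This gives $|a|+|b|\le C\tau^6\nu^{-\sigma/2}$. Let $u_1$ be the solution of Lemma~1 for $(b,F_1)$, and $u_2$ that of Lemma~2 for $(a,F_2)$. By construction they contain the same wave $W$. Put
\begin{equation}
u=\chi_+u_1+\chi_-u_2-\chi_+\chi_-W ,
\label{glue}
\end{equation}
where $\chi_+$ falls from 1 to 0 at $z\sim\nu^{-3/4}$, and $\chi_-$ rises from 0 to 1 at $z\sim\nu^{-1/4}$. Each of the three terms has norm at most
\begin{equation}
C\tau^{12}\nu^{-\sigma/2}|\ln\nu|^{1/2}.
\label{inv}
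\end{equation}

By (\ref{e1}) and (\ref{e2}) we may replace $Q_\eps$ by $Q^0$, $Q^{\rm t}$ and $Q^{\rm c}$ on the three terms, with a relative error $O(\nu^{\gamma/4})$. Since $Q^{\rm c}W=0$, the result is
\[
F+[Q^0,\chi_+]u_1+[Q^{\rm t},\chi_-]u_2-[Q^{\rm c},\chi_+]W-[Q^{\rm c},\chi_-]W .
\]
The parts that contain $W$ cancel, again up to $O(\nu^{\gamma/4})(|a|+|b|)$. What remains is bounded by the norm of $\tilde u_1$ at $z\sim\nu^{-3/4}$ and that of $\tilde u_2$ at $\hat z\sim\nu^{3/4}$.

We estimate the parts of these remainders that are due to $F_1$ and $F_2$ with the weight $\sigma$, which gives $C\tau^6\nu^{-\sigma/2+3\sigma/4}$. We estimate the parts due to $a$ and $b$ with the weight $\sigma_0$, which gives $C\tau^{12}\nu^{-\sigma/2+3\sigma}$. As $\gamma/4>\sigma$, we conclude that
\[
\|Q_\eps u-F\|_*\le C\tau^{12}\nu^{\sigma/4}.
\]
A Neumann series now yields a right inverse, with norm bounded by (\ref{inv}). Since the index is zero, it is the inverse.

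Finally take $F=f$, so that $F_2=0$. Now $|a|+|b|\le C$, and the weight $\sigma_0$ can be used throughout. The residual of (\ref{glue}) is then $O(\tau^6\nu^\sigma)$. Multiplying by (\ref{inv}), we see that (\ref{glue}) differs from $Q_\eps^{-1}f$ by $O(\tau^{18}\nu^{\sigma/4})$. On $K$ it equals $u_1=u_f+E\cdot b$, which proves (\ref{res}). The source for $\hat\psi$ differs from its value $f$ at $\nu=0$ by $O(\nu^\gamma)$, so (\ref{res}) holds for $\hat\psi$ as well.

{\em Below the threshold}. --- We now prove i). The energy grows at most exponentially, so
\begin{equation}
\bar\psi(t)=\frac1{2\pi}\int e^{-i\eps t-w^2\eps^2/2}\,\hat\psi(\eps)\,d\eps
\label{brom}
\end{equation}
along a horizontal line high in the upper half-plane. Put $\eta=\eta_0/60$ and $\eps_1=t^{-1+3\eta}$. Let $R$ be the set where $\im\eps\ge1/t$, and either $|\re\eps|\le\eps_1$ or $\im\eps\ge|\re\eps|/2$.

We claim that $\hat\psi$ is holomorphic and polynomially bounded in $R$. Note that $\kappa\le\eps_1$. Where $\im\eps\le\eps_1$ we have $\nu\le4\eps_1$ and $\tau\le4t^{3\eta}$, and elsewhere in $R$ we have $\tau\le4$. So Lemma~3 covers all of $R$ with $\nu$ below a fixed constant. Large $|\eps|$ was treated above.

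This leaves a compact part of the wedge. If $Q_\eps^{-1}$ were not bounded there uniformly for small $\kappa$, there would be unit-energy functions $u_k$ with $\kappa_k\to0$ and $Q_{\eps_k}u_k\to0$. By the first fact above, their $L^2$ norms on a compact set would be bounded below. A subsequence would then converge locally to a growing mode of the extreme hole in the wedge, contrary to assumption. This proves the claim.

Move the contour in (\ref{brom}) to the boundary of $R$. On the vertical sides and the rays, $|\re\eps|\ge\eps_1$ and $\im\eps\le|\re\eps|/2$. Since $w^2\eps_1/t=t^\eta$, the exponential factor there is at most $\exp[-w^2(\re\eps)^2/4]$. These parts are smaller than any power of $1/t$.

On the segment $\im\eps=1/t$ the exponential factor has an integral of order $1/w$ in modulus. The error term in (\ref{res}) therefore contributes at most
\[
Ct^{-1+\eta}\,t^{54\eta}\,t^{-(1-3\eta)\eta_0}\le Ct^{-1-\eta}.
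\]
So we may replace $\hat\psi$ by the two explicit terms of (\ref{res}) along the whole contour. These terms are bounded and holomorphic above $\cal C$, and we move the contour there. On $\cal C$ we have $|e^{-w^2\eps^2/2}-1|\le w^2|\eps|^2/2$. Dropping the Gaussian thus costs $O(w^2/t^3)=O(t^{-1-2\eta})$. The constant $u_f$ then integrates to zero, and we are left with (\ref{T}). This proves i).

For ii), expand (\ref{T}) in powers of $\rho S$. At $\kappa=0$ Hankel's integral transforms $(-2i\eps)^{-2i\delta_J}$ into $t^{-1}(t/2)^{2i\delta_J}/\Gamma(2i\delta_J)$, which gives (\ref{series}). Suppose that $\alpha\ne0$, and let $\delta$ be the smallest $\delta_j$ with $\alpha_j\ne0$. Only terms with $k=1$ contribute to the frequency $\delta_J=\delta$. Their sum is nonzero because the $E_j$ are independent, so the almost periodic function $tT$ of $\ln t$ is nonzero.

For $\kappa>0$, Euler's beta integral shows that the ratio of $\Gamma$-functions in (\ref{S}) is the transform of
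\[
\kappa\,e^{-\kappa t(1/2-i\delta_j+iq)}\,(1-e^{-\kappa t})^{2i\delta_j-1}/\Gamma(2i\delta_j).
\]
This gives (\ref{sinh}). It is the sum over the poles of $S_j$, at $\eps=\kappa(q-\delta_j)-i\kappa(k+\frac12)$ with $k\ge0$, and for Kerr it agrees with the mode sums of \cite{yang}.

{\em Above the threshold}. --- To prove iii), first put $\kappa=0$ and $\zeta=\ln(-2i\eps)$. The upper half-plane becomes the strip $|\im\zeta|<\pi/2$, and $S_j=c_je^{-2i\delta_j\zeta}$. We claim that $D(\zeta)=\det(1-\rho S)$ has a zero in this strip.

For $\im\zeta\le-\pi/2$ we have $\|\rho S\|<1$, so there are no zeros there. Any sequence of real translates of $D$ has a subsequence converging to some $D_\Theta=\det(1-\rho\,\Theta S)$, with $\Theta$ diagonal and unitary. Such a limit tends to 1 as $\im\zeta\to-\infty$, so it is not identically zero. By Hurwitz's theorem, if a limit has a zero in the strip, then so does $D$.

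If the $\delta_j$ are rationally independent, every $\Theta$ occurs, by Kronecker's theorem. The largest spectral radius of $\rho\,\Theta S(iy)$ over all $\Theta$ is continuous in $y$. It is below 1 at $y=-\pi/2$ and equals $g>1$ at $y=\pi/2$. So it equals 1 in between, and adjusting the overall phase of $\Theta$ gives a zero of $D_\Theta$.

If the exterior is closed, suppose that $D$ has no zero in the strip. Then neither has any limit, so $(1-\rho S)^{-1}$ is bounded on each half-plane $\im\zeta\le y<\pi/2$. By Cauchy's theorem its mean along a horizontal line does not depend on the line. On $\im\zeta=-\pi/2$ the series in $\rho S$ shows that the mean is the identity. Near $\im\zeta=\pi/2$ we have $\|(\rho S)^{-1}\|<1$, because $\rho$ is unitary and $G_j>1$. There the series $-\sum_{k\ge1}(\rho S)^{-k}$ shows that the mean is zero. This contradiction completes the proof of the claim.

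Let $\zeta_0$ be such a zero, and let $\cal O$ be a small circle about it, inside the strip and enclosing or meeting no other zero. The matrix $S(1-\rho S)^{-1}$ has a pole at $\zeta_0$. Since $\alpha$ is onto and the $E_j$ are independent, there are $f$ and $k\ge0$ with
\[
I=\oint_{\cal O}(\zeta-\zeta_0)^k\,E\cdot S(1-\rho S)^{-1}\alpha(f)\,d\zeta\ne0 .
\]
Fix a small $d>0$. Every sufficiently long interval contains an $L$ with $|e^{2i\delta_jL}-1|<d$ for all $j$. Take such an $L$, and any $\kappa\le de^{-L}$. On the circle ${\cal O}-L$, Stirling's formula shows that $S$ is within $O(d)$ of its extreme value on $\cal O$. Moreover $\tau$ is bounded there, and $\nu=O(e^{-L})$.

For large $L$, Lemma~3 therefore applies. The corresponding integral of $Q_\eps^{-1}f$ around ${\cal O}-L$ equals $I+O(d)+o(1)$, which is not zero. So $Q_\eps^{-1}$ is not holomorphic inside the circle, and the circle contains a growing mode. There are infinitely many disjoint circles of this kind for $\kappa=0$, and at least $C^{-1}\ln(1/\kappa)$ for small $\kappa>0$. This proves iii).

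{\em The Kerr black hole}. --- Take $M=1$ and $m>0$, and define $z$ by $r-1=2r_+\kappa\coth\kappa z$. Then
\[
\Delta=(2r_+s)^2,\quad r-r_+=2r_+p,\quad dr=-2r_+s^2dz .
\]
Inserting these in the Boyer-Lindquist metric gives (A) and (B), with $\gamma=1$, $q=m$ and $\Lambda=1+\cos^2\vartheta$. The exterior is open. The $Y_j$ are the spheroidal harmonics at $a\omega=m/2$. In terms of their usual eigenvalues, $\delta_j^2=7m^2/4-A_{lm}-1/4$.

At $\kappa=\eps=0$ the whole problem separates in these harmonics, so $\rho$ is diagonal. With $\varrho=r-1=2/z$, the radial function obeys
\[
(\varrho u)''+\big[(\omega_c+m/\varrho)^2-\lambda_j/\varrho^2\big]\varrho u=0 .
\]
This is the extreme throat equation (\ref{throat}) with $z\to\varrho$ and $\eps\to\omega_c$, a form of the Couch-Torrence symmetry \cite{CT}. The outgoing solution can therefore be read off from $S_j$. We find $\rho_{jj}=c_j(-2im)^{-2i\delta_j}$, so $|\rho_{jj}|=|c_j|e^{-\pi\delta_j}$, and
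\begin{equation}
g=\max_{j\le n}\frac{\cosh\pi(m-\delta_j)}{\cosh\pi(m+\delta_j)}<1 .
\label{gkerr}
\end{equation}

Teixeira da Costa has proved that extreme Kerr has no separated mode solutions with $\im\omega>0$ \cite{costa}. Since the generalised spheroidal eigenfunctions are complete, it has no growing modes at all. Hence i) and ii) hold for nearly extreme Kerr, with no further hypothesis, for every $m$ for which no $\delta_j$ vanishes.

The bounds $l(l+1)-m^2/4\le A_{lm}\le l(l+1)$ settle the lowest cases. For $m=1$ they give $n=0$, so there is no $1/t$ term. For $m=2$ they give $n=1$. Here $A_{22}\approx6-1/7$, so $\delta_1\approx0.95$, $g\approx2.6\times10^{-3}$ and $G_1-1\approx1.3\times10^{-3}$.

Now deform the Kerr family inside $\Sigma$, keeping (A) and (B), so that $N^2$, $h$ and $U$ change by relative amounts at most $dz^{-\gamma}$. The operator in Lemma~1 changes by $O(d)$ in norm, so $g<1$ persists for small $d$. Lemma~3 holds with uniform constants, and excludes modes in the wedge near $\eps=0$. In the rest of the wedge, invertibility is stable under small perturbations. So the tail (\ref{main}) is present for all small deformations of this kind, whether or not they separate. By iii), on the other hand, a perfect mirror of any shape gives extreme Kerr infinitely many growing modes with $m=2$, barring a bound state exactly at $\omega_c$.

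{\em A physical picture}. --- There is indeed a cavity outside the horizon, as proposed in \cite{AG}. In the coordinate $\ln z$ it is a uniform waveguide of length $\ln(1/\nu)$. The throat is an amplifying mirror at one end, and the rest of the spacetime is a passive mirror at the other. The $k$th term of (\ref{series}) is the radiation that has gone down the throat and back $k$ times.

Trapping is not what causes the power law, however. A single pass already gives $1/t$, because at extremality the reflectivity of the throat is unchanged when $\eps$ is rescaled. Further passes add harmonics in $\ln t$ to the same power, and for Kerr with $m=2$ each is suppressed by a factor of order $g\sim10^{-3}$. Improving the outer mirror leaves the exponent unchanged all the way up to $g=1$.

Beyond that point the cavity lases. For one open channel the zeros of $D$ form a geometric sequence of ratio $e^{-\pi/\delta_1}$, on the ray
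\begin{equation}
\arg\eps=\pi-\frac{\ln g}{2\delta_1} .
\end{equation}
As $g$ passes 1, the whole sequence enters the upper half-plane through the superradiant part of the real axis. This is the black-hole bomb \cite{bomb}, repeated on every scale. For a Kerr horizon and $m=2$ it requires surroundings that return more than $1/G_1\approx99.87\%$ of the flux.

{\em Concluding remarks}. --- We have shown that the oscillating $1/t$ tail depends neither on the Kerr metric nor on separability. Its form is fixed by the near-horizon geometry and by one finite reflection matrix, and these same data give the threshold at which it is replaced by a tower of instabilities.

The result has limits. It concerns a scalar field with fixed $m$, observed at a fixed place and averaged over a window $t^{1-\eta}$, and we have not tried to optimise $\eta$. For exactly extreme Kerr the conditional theorem of \cite{gajic1} gives more detail, since it is pointwise and reaches the horizon and null infinity. We have not treated the marginal cases $g=1$ and $\delta_j=0$. For an open exterior with commensurate $\delta_j$, the condition $g<1$ is sufficient for i) but may not be necessary. The natural next step is to treat gravitational perturbations, for which the amplification by the throat is much larger and the threshold should be easier to reach.

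\end{document}
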